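\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Aschbacher--Seitz theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the simple $2$-fusion system of a known finite simple group is a standard subsystem, but not a component, of a saturated fusion system. We show that its centralizer has $2$-rank $1$, unless the centralizer is over a four group and the subsystem is that of an alternating group, $L_3(4)$, or $G_2(4)$. No assumption is made on the $2$-rank of the ambient system or on its other involution centralizers. We also show that all these simple systems are split in the sense of Aschbacher.
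\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's program \cite{FSCT} for simple $2$-fusion systems of component type leads to a list of \emph{standard form problems}. In each of them one is given a known quasisimple system $\C$ that is standard in a saturated system $\F$. A standard subsystem has a centralizer, which is a tightly embedded subsystem over a subgroup $Q$, and the first task is to determine $Q$.

For finite groups, Aschbacher and Seitz \cite{AS2} did this for all known components at once, by listing the cases in which the $2$-rank $m(Q)$ is at least $2$. Their theorem does not imply the corresponding statement for fusion systems, because $\F$ need not come from a group. The results for fusion systems that we know of concern particular families and have further hypotheses. Henke and Lynd \cite{HL} treat the Benson--Solomon systems. Aschbacher \cite{Alt,Even} treats alternating groups and groups over $\FF_{2^e}$, $e>1$, as $J$-components, so that the involution centralizer is assumed to have the same $2$-rank as $\F$. Lynd and Rainbolt \cite{LR} consider four sporadic $J$-components and assume that $Q$ is cyclic.

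In this paper we settle the question for every simple $\C$ that comes from a known simple group.

\begin{theorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group, let $\C$ be a standard subsystem of $\F$, and let $Q$ be the Sylow subgroup of its centralizer. Assume that $\C$ is simple and is the fusion system of a known finite simple group. If $m(Q)\geq 2$ and $\C$ is not a component of $\F$, then $Q$ is a four group and $\C$ is the fusion system of $A_n$ $(n\geq6)$, $L_3(4)$, or $G_2(4)$.
\end{theorem}

In particular, $Q$ is cyclic or quaternion in every standard form problem for a simple system of sporadic type. Theorem~\ref{T:main} follows from the next two results together with \cite[Theorem~8]{FSCT}, which says that if a standard subsystem is \emph{split} and is not a component, then $Q$ is elementary abelian or of $2$-rank $1$. The terms are recalled in Section~\ref{S:back}.

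\begin{theorem}\label{T:split}
If the $2$-fusion system of a known finite simple group is simple, then it is split.
\end{theorem}

\begin{theorem}\label{T:TI}
Let $\F$ be a saturated fusion system over the finite $2$-group $S$, and let $Q$ be a noncyclic elementary abelian subgroup that is tightly embedded but not normal in $\F$. Assume that $N_\F(Q)$ has a simple normal subsystem $\C$ with $C_{N_S(Q)}(\C)=Q$, and that $\C$ is the fusion system of a known finite simple group. Then $|Q|=4$, and $\C$ is the fusion system of $A_n$ $(n\geq 6)$, $L_3(4)$, or $G_2(4)$.
\end{theorem}

The three possibilities in Theorem~\ref{T:TI} occur in the fusion systems of $A_{n+4}$, $Suz$, and $Co_1$. The last of these is not a $J$-component example. We do not identify $\F$ in the exceptional cases, and we do not consider subsystems $\C$ with nontrivial center.

The proof of Theorem~\ref{T:TI} begins by finding an elementary abelian subgroup generated by several conjugates of $Q$. An averaging operator shows that, unless one of the other conjugates is normalized by the Sylow subgroup of $\C$, this subgroup is a direct summand of an induced module. That is enough to eliminate the sporadic groups and the groups over $\FF_2$. Over larger fields we obtain automorphisms of subgroups $Q\times F$ that act as translations by $F$, and we lift them to a subgroup of order $|F|^2$. This lifting, followed by an appeal to a theorem of Higman, is the technique of \cite[Lemmas~3.1 and~3.2]{LR}. The contradiction is that a quadratic function on $Q$ turns out to be linear. Lemmas~\ref{L:block} and~\ref{L:comm} adapt arguments on tightly embedded subgroups from \cite{Comp}, Section~\ref{S:structure} has group-theoretic counterparts in \cite{AS1,AS2}, and the use of scalars in Lemma~\ref{L:That} is in the spirit of O'Nan \cite{ONan}.

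\section{Background on fusion systems}\label{S:back}

Our general reference is \cite{AKO}. Maps are written on the right. For $P\leq S$, the set $\mathfrak A(P)$ consists of the $\alpha\in\Hom_\F(N_S(P),S)$ with $P^\alpha$ fully normalized. Every fully normalized conjugate of $P$ arises in this way. A strongly closed abelian subgroup is normal in the fusion system, and so is normal in any group of characteristic $2$ that realizes it. We also use the following consequence of the $Z^*$-theorem \cite{Gl}.
\begin{equation}\label{E:Z}
\parbox{0.85\textwidth}{If $A$ is an abelian $2$-group that is strongly closed in $JA$, where $J\trianglelefteq JA$ and $A\cap J=O(J)=1$, then $[A,J]=1$.}
\end{equation}

\subsection{Tightly embedded subgroups}
A fully normalized elementary abelian subgroup $Q$ is \emph{tightly embedded} in $\F$ if
\begin{itemize}
\item $Q^\alpha$ is normal in $C_\F(u^\alpha)$ for all $u\in Q^\#$ and $\alpha\in\mathfrak A(\gen u)$, and
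\item $\F$-conjugate elements of $Q$ are conjugate under $\Aut_\F(Q)$.
\end{itemize}
Both conditions hold when $Q$ is the Sylow subgroup of a tightly embedded subsystem in the sense of \cite[Chapter~3]{FSCT}. Fix such a $Q$, set $T=N_S(Q)$, and let $D$ be the set of $\F$-conjugates of members of $Q^\#$. We call the $\F$-conjugates of $Q$ \emph{blocks}.

\begin{lemma}\label{L:TI}
Let $u\in Q^\#$ and $d\in D$.
\begin{enumerate}
\item[(a)] $C_S(u)\leq T$, and there is $\phi\in\Hom_\F(C_S(d),T)$ with $d^\phi\in Q$.
\item[(b)] If $u\in P\leq C_S(u)$ and $\psi\in\Hom_\F(P,S)$ with $u^\psi\in Q$, then $\psi$ lies in $N_\F(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha\in\mathfrak A(\gen u)$ and $w=u^\alpha$. Then $C_S(w)$ normalizes $Q^\alpha$, so $C_S(u)\leq T$. If $d$ is conjugate to $u$, first map $C_S(d)$ into $C_S(w)$ with $d\mapsto w$, and then map $N_S(Q^\alpha)$ into $T$ with $Q^\alpha\mapsto Q$. This proves (a).

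For (b), choose $\beta\in\mathfrak A(\gen{u^\psi})$ with $u^{\psi\beta}=w$, and $\eta\in\Aut_\F(Q)$ with $u^\eta=u^\psi$. Both $\alpha^{-1}\eta\beta$ and $\alpha^{-1}\psi\beta$ lie in $C_\F(w)$. The first shows that $Q^\beta=Q^\alpha$, and the second extends to a morphism normalizing this subgroup.
\end{proof}

For $d\in D$, let $Q_d$ be the preimage of $Q$ under a morphism $\phi$ as in (a). By (b), it does not depend on $\phi$.

\begin{lemma}\label{L:block}
Let $d\in D$, and let $R$ be a block.
\begin{enumerate}
\item[(a)] If $d\in P\leq C_S(d)$ and $\psi\in\Hom_\F(P,S)$, then $(Q_d\cap P)^\psi=Q_{d^\psi}\cap P^\psi$.
\item[(b)] If $e\in Q_d^\#$, then $Q_e=Q_d$ and $C_S(e)$ normalizes $Q_d$. Also $R=Q_r$ for $r\in R^\#$.
\item[(c)] Let $Q_d\neq R$ and $A=N_{Q_d}(R)$. Then $C_R(a)=C_R(A)$ for all $a\in A^\#$. If $[R,A]\neq1$, then $|A|<|R|$. In particular, a block that normalizes another block centralizes it.
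\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{L:TI}(b), and (b) from (a). In (c), $C_R(a)$ normalizes $Q_d$, so $[C_R(a),A]\leq R\cap Q_d=1$. If $x\in R-C_R(A)$, then $a\mapsto[x,a]$ is an injection of $A$ into $C_R(A)$.
\end{proof}

A simple system $\C$ over $T_1$ is \emph{split} \cite{FSCT} if the following holds. Whenever $\C=O^2(\mathcal E)$ for a saturated system $\mathcal E$ over $T_1U$, where $U$ is a tightly embedded four group complementing $T_1$, the system $\mathcal E$ is the product of $\C$ with $C_{T_1U}(\C)$.

\subsection{Tame fusion systems}\label{SS:tame}
Let $\C$ be simple and the fusion system of a known simple group. Then $\C$ is tamely realized by some known simple group $L$; see \cite[\S3.3]{AO}. For the system of $A_6$ and $A_7$ we take $L=L_2(9)$. By \cite[Corollary~2.5]{Ol}, a saturated system $\mathcal E$ with $F^*(\mathcal E)=O_2(\mathcal E)\C$ is the fusion system of a finite group $M$ with $F^*(M)=O_2(M)\times L$. If $O_2(\mathcal E)$ is abelian, then it centralizes $L$ by \eqref{E:Z}, and hence equals $O_2(M)$.

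\section{Structure of the components}\label{S:structure}

Let $L$ be as in \S\ref{SS:tame}, and let $T_1$ be a Sylow $2$-subgroup of $L$. By Goldschmidt's theorem \cite{Go}, the simple groups with a nontrivial strongly closed abelian $2$-subgroup are those with abelian Sylow $2$-subgroups and those of Lie rank $1$ in characteristic $2$. So $L$ is not one of these, and it lies in one of the following families.
\begin{enumerate}
\item[(I)] Groups of Lie type in odd characteristic, including $A_6$, $L_3(2)$, $U_3(3)$, and $U_4(2)$.
\item[(II)] $A_n$ with $n\geq8$.
\item[(III)] Sporadic groups, and the remaining groups of Lie type over $\FF_2$, including ${}^2F_4(2)'$.
\item[(IV)] Groups of Lie rank at least $2$ over $\FF_q$, where $q=2^e\geq4$.
\end{enumerate}
Facts about these groups that are used without reference can be found in \cite{GLS3}, in particular in Sections~2.4--2.6, 3.1, 4.2, 4.5, 4.9 and Table~5.3.

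\begin{definition}
A noncyclic elementary abelian $2$-subgroup $A$ of $\Aut(L)$ is \emph{tight} if it is strongly closed in $C_L(a)A$ for each $a\in A^\#$. It is \emph{balanced} if, in addition, it is central in the Sylow $2$-subgroups of each $C_L(a)A$ that contain it.
\end{definition}

If $A$ is tight, then every $A$-invariant $2$-subgroup of $C_L(a)$ normalizes $A$. Hence a tight subgroup with $A\cap L=1$ is balanced.

\begin{lemma}\label{L:odd}
If $L$ is in {\rm(I)} and $A$ is tight, then $T_1$ is dihedral of order $8$, and $A$ is a four subgroup of $L$.
\end{lemma}
\begin{proof}
First let $L=L_2(q)$. No involution is the product of a field automorphism and an element of $PGL_2(q)-L$, so $A\cap L\neq1$. We may therefore assume that $T_1$ normalizes $A$. Then $A\cap PGL_2(q)\leq L$, since otherwise $[T_1,A]$ has an element of order $4$. Suppose $A$ contains a field automorphism $f$. As $A\cap L$ is strongly closed in $C_L(f)\cong PGL_2(q_0)$, we have $q_0\equiv\pm3\pmod 8$. So $|T_1|=8$, we may take $f$ to centralize $T_1$, and $A\cap L=T_1\cap O^2(C_L(f))$. The same applies to $fz$, where $\gen z=Z(T_1)$. But some element of $PGL_2(q)$ interchanges $f$ and $fz$ and also the two four subgroups of $T_1$, a contradiction. Thus $A$ is a normal four subgroup of $T_1$, and the lemma holds.

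Now suppose that $L$ has characteristic $p$ and is not of type $A_1$. For $a\in A^\#$, the group $J(a)=O^{p'}(C_L(a))$ is a nontrivial central product of groups of Lie type $J_i$. Write $J(a)=J^0\times J^1$, where $J^1$ is the product of those $J_i$ that have trivial center and a Sylow $2$-subgroup contained in $A$.

We claim that $A$ centralizes $J^0$. Suppose $A\cap J^0$ projects nontrivially to some $J_i/Z(J_i)$. By Goldschmidt's theorem, the projection is an abelian Sylow $2$-subgroup. An odd order subgroup of $J_i$ acts on it without fixed points and normalizes $A\cap J^0$. Taking commutators, we see that $A\cap J_i$ covers the projection. Thus $J_i$ is not of the form $SL_2(q')$, and so it is a factor of $J^1$, a contradiction. Hence $A\cap J^0\leq Z(J^0)$, and the claim follows from \eqref{E:Z} applied modulo $Z(J^0)$.

Let $P$ be a maximal $A$-invariant $p$-subgroup of $L$. A Sylow $2$-subgroup of a factor of $J^1$ normalizes no nontrivial $p$-subgroup of that factor, so $C_P(a)\leq J^0$. Thus $A$ centralizes $P=\gen{C_P(a)\mid a\in A^\#}$. If $P\neq 1$, then $P$ is the unipotent radical of a parabolic subgroup by the Borel--Tits theorem, and so $C_{\Aut(L)}(P)$ is a $p$-group. Therefore $P=1$, and $J(a)=J^1$ for every $a\in A^\#$.

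It follows that $A$ contains an inner involution $a$ all of whose Lie components have abelian Sylow $2$-subgroups. By \cite[Table~4.5.1]{GLS3}, $L=\Omega_5(q)$ and $J(a)=\Omega_3(q)$. The product of $a$ with an involution of $A\cap J(a)$ then has Lie components $SL_2(q)$, a contradiction.
\end{proof}

\begin{lemma}\label{L:alt}
If $L=A_n$ is in {\rm(II)} and $A$ is tight, then $A\leq L$. Either $|A|=4$, or $n\leq9$ and $C_L(a)$ induces $S_4$ on $A\cong E_8$ for $a\in A^\#$.
\end{lemma}
\begin{proof}
Let $a\in A^\#$ have $k$ transpositions and $m$ fixed points, and let $A_1$ and $A_2$ be the projections of $A$ to the factors of $C_{S_n}(a)=(C_2\wr S_k)\times S_m$. As $A_2$ is strongly closed in $S_m$, either $A_2=1$, or $m\in\{2,3\}$ and $|A_2|=2$, or $m\in\{4,5\}$ and $A_2$ is the four subgroup of $A_m$. In the last case, commutation with an element of order $3$ gives $A_2\leq A$. Since $n\geq 8$, it follows that $A$ contains no transposition.

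Let $k\geq3$ and $A_1\neq\gen a$, and set $K=O^2(C_2\wr S_k)$. Then $A\trianglelefteq KA$, so $[A,K]\leq A$ is a noncentral abelian normal subgroup of $K$. It is the even part of the base group, or else $k=4$ and it is regular on the support of $a$. A regular such subgroup is self-centralizing in $S_8$ and is not normalized by any odd permutation, which gives the second conclusion of the lemma.

In all other cases $A$ contains an element with $k=2$, say $a=(1\,2)(3\,4)$. If $A_2\neq1$, we may assume that $a(5\,6)(7\,8)\in A$. The previous paragraph, applied to this element, puts $(1\,2)(5\,6)$ in $A$, whereas $A\leq A_1\times A_2$. So $A=A_1$ is a four subgroup of $L$.
\end{proof}

\begin{lemma}\label{L:outer}
Let $L$ be in {\rm(III)} or {\rm(IV)}, and let $A$ be tight. If $L$ is sporadic, assume that $A$ is balanced. Then $A\leq L$.
\end{lemma}
\begin{proof}
Suppose $t\in A-L$. If $L$ is sporadic, then there is $a\in(A\cap L)^\#$, and $C_L(t)$ and $C_L(a)$ have a common Sylow $2$-subgroup. By \cite[Table~5.3]{GLS3}, their Sylow $2$-subgroups have different orders, except in $J_2$, where one is dihedral and the other abelian. So $L$ is of Lie type, and we may assume that $A$ normalizes $T_1$. The group ${}^2F_4(2)'$ has no outer involutions.

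Suppose $t$ acts nontrivially on $Z(T_1)$. Then $t$ is a field or graph-field automorphism, and the Sylow $2$-subgroups of $C_L(t)$ are nonabelian of order $|T_1|^{1/2}$. As $A$ induces a cyclic group on $Z(T_1)$, some member of $A^\#$ centralizes $Z(T_1)$. Hence $Z(T_1)$ normalizes $A$, and $1\neq[Z(T_1),t]\leq A$. So $T_1$ normalizes $A$, and $|A\cap L|\geq|T_1:C_{T_1}(t)|\geq|T_1|^{1/2}$. This is impossible, as $A\cap L$ is an abelian subgroup of $C_L(t)$.

Thus $A-L$ consists of graph automorphisms, and $|A:A\cap L|=2$. By \cite[Proposition~4.9.2]{GLS3}, $t$ is conjugate to $t_0$ or $t_0z$. Here $K=C_L(t_0)$ is symplectic or of type $F_4$, the element $z\in K$ is a long root element of $L$, and $C_L(t_0z)=C_K(z)$. If $t=t_0$, then $A\cap L$ is strongly closed in $K$, so $K=SL_2(q)$ and $L=L_3(q)$. All involutions of $L$ are then $2$-central, and as before we get $q\geq|A\cap L|\geq q^2$. So $A$ contains no conjugate of $t_0$, and we may take $t=t_0z$.

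Let $O=O_2(C_L(z))$, a special group whose center $Z$ is the root subgroup containing $z$. Then $A\cap L$ is normal in $C_K(z)$, so it lies in $O\cap K$. The group $C_K(z)$ fixes no $\FF_q$-line of $(O\cap K)/Z$. Therefore the subgroups $C_O(a)$, $a\in(A\cap L)^\#$, generate $O$, and $O$ normalizes $A$. As $t$ does not centralize $O/Z$, we get $Z=[O,t,O]\leq A$. Hence $t_0\in A$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Sp2}
Let $A$ be a four subgroup of $Sp_{2n}(2)$. Then some root element centralizes a member of $A^\#$ but does not centralize $A$.
\end{lemma}
\begin{proof}
Suppose not. Consideration of transvections shows that the involutions $a$, $b$, $ab$ of $A$ have the same fixed space $U^\perp$ on the natural module $N$, where $U=[N,a]$. The symmetric forms $\beta_a(x,y)=(x,y^a-y)$, $\beta_b$, and $\beta_{ab}=\beta_a+\beta_b$ on $N/U^\perp$ are nondegenerate. So $\dim U\geq2$, and there is $v\neq0$ with $\beta_a(v,v)=0$. The map $x\mapsto x+\beta_a(x,v)v$ preserves $\beta_a$. It is induced by a short root element, which therefore centralizes $a$. Thus the map also preserves $\beta_b$, and this forces $\beta_b(-,v)=\beta_a(-,v)$. Then $v$ is in the radical of $\beta_{ab}$, a contradiction.
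\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Let $\mathcal E$ and $U$ be as in the definition, and realize $\mathcal E$ by $M$ as in \S\ref{SS:tame}. By Lemma~\ref{L:block}(a), $U$ is strongly closed in $C_L(u)U$ for each $u\in U^\#$, and $U\cap L=1$. If some such $u$ centralizes $L$, then so does $U$, by \eqref{E:Z}. Otherwise the image of $U$ in $\Aut(L)$ is balanced, and so it is inner by Lemmas~\ref{L:odd}--\ref{L:outer}. In both cases $T_1U=T_1\times C_{T_1U}(L)$, as required.
\end{proof}

\section{Preliminary lemmas}\label{S:prelim}

From now on we assume the hypotheses of Theorem~\ref{T:TI}, with $T=N_S(Q)$. Then $F^*(N_\F(Q))=Q\times\C$. Choose a group $M$ as in \S\ref{SS:tame} with $N_\F(Q)=\F_T(M)$ and $F^*(M)=Q\times L$. Then $Q$ is a Sylow $2$-subgroup of $C_M(L)$. Set $T_1=T\cap L$, and use bars for images in $\Aut(L)$.

Let $d\in (D\cap T)-Q$ and $R=Q_d\cap T$. Suppose that $R^g=Q_{d^g}\cap T$ whenever $g\in M$ and $R^g\leq T$. For $r\in R^\#$, conjugate a Sylow $2$-subgroup of $C_M(r)$ containing $R$ into $T$. Lemma~\ref{L:block}(a) then shows that $R$ is strongly closed in $C_M(r)$. So $\bar R\cong R$ is tight if it is noncyclic. In particular,
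\begin{equation}\label{E:tight}
\text{$\bar R$ is tight for every block $R\neq Q$ in $T$.}
\end{equation}

\begin{lemma}\label{L:comm}
The following hold.
\begin{enumerate}
\item[(a)] If $d\in D\cap T$ acts nontrivially on $Q$, then $|Q|=4$ and $Q_d\cap T=\gen d$.
\item[(b)] If $R$ and $B$ are blocks with $N_B(R)\neq1$, then $[R,B]=1$.
\item[(c)] $T$ contains a block other than $Q$.
\item[(d)] Every block in $T$ lies in $Q\times T_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose such a $d$ with $R=Q_d\cap T$ of maximal order. By Lemma~\ref{L:block}(c), $R$ acts faithfully on $Q$, so $\bar R\cap L=1$. If $R$ were noncyclic, then $\bar R$ would be balanced, contrary to Lemmas~\ref{L:odd}--\ref{L:outer}. So $Q_d\cap T=\gen d$ for all such $d$. In particular, $d$ lies in no block contained in $T$.

Let $u\in C_Q(d)^\#$, take $\phi\colon C_S(d)\to T$ with $d^\phi\in Q$, and set $e=u^\phi$. Suppose $e$ centralizes $Q$, and take $\psi\colon C_S(e)\to T$ with $e^\psi\in Q$. By Lemma~\ref{L:TI}(b), the restriction of $\phi\psi$ to $\gen{u,d}$ lies in $N_\F(Q)$. So $d^{\phi\psi}$ acts nontrivially on $Q$, although it lies in the block $Q^\psi\leq T$. This is a contradiction. Therefore $C_Q(d)^\phi\leq Q_e\cap T=\gen e$, and $|Q|=4$.

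(b) Let $b\in N_B(R)^\#$. If $b$ centralizes $R$, then $R$ normalizes $B$ and we are done. Otherwise $|R|=4$ by (a), and $C_R(b)=\gen r$ normalizes $B$ without centralizing it. Then $R$ and $B$ induce distinct transvections on $\gen{r,b}$, which is impossible in a $2$-group.

(c) Suppose not. If $e\in D-Q$ centralizes $Q$, then $Q^\psi\neq Q$ is a block in $T$, with $\psi$ as above. So each member of $(D\cap T)-Q$ acts nontrivially on $Q$. There is such a member $d$, since otherwise $T=S$ and $Q$ is strongly closed in $\F$. Hence $|Q|=4$.

By the $Z^*$-theorem applied to $L\gen d$, we may assume that $dx\in d^L$ for some involution $x\in C_{T_1}(d)$. Let $\gen u=C_Q(d)$. The elements $u$, $dx$, and $dxu$ lie in $D$, the last two being $Q$-conjugate. They centralize $d$, and none lies in $Q_d$. So their images under $\phi$ all act nontrivially on $Q$. But they are the three involutions of a four group, and $|T:C_T(Q)|=2$.

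(d) By \eqref{E:tight} and Lemmas~\ref{L:odd}--\ref{L:outer}, we may assume that $L$ is sporadic. If a block $R\leq T$ is not in $QT_1$, then $T=QT_1R$ centralizes $Q$. Then $\Aut_\F(R)\cong\Aut_\F(Q)$ has odd order, so $\bar R$ is balanced, contrary to Lemma~\ref{L:outer}.
\end{proof}

We next introduce the averaging operator. Suppose $P\leq QT_1$, and $\Gamma=\Aut_\F(P)$ is transitive on a set $\Sigma$ of blocks in $Z(P)$ with $Q\in\Sigma$. Then $V=\gen\Sigma=Q\times(V\cap L)$, and the stabilizer of $Q$ in $\Gamma$ preserves this decomposition. Transporting the projection onto $Q$ by $\Gamma$, we obtain projections $\pi_R\colon V\to R$ for $R\in\Sigma$. In additive notation, set
\[
I=\bigoplus_{R\in\Sigma}R,\qquad \eps=\sum_{R\in\Sigma}\pi_R\in\operatorname{End}_\Gamma(V).
\]
The map $\eps$ factors through $I$. Thus
\begin{equation}\label{E:summand}
\text{if $\eps$ is invertible, then $V$ is a direct summand of $I$ and $\textstyle\bigcap_R\ker\pi_R=0$.}
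\end{equation}
If $g\in\Gamma$ centralizes $Q$ and $u\in Q$, then $\pi_{R^g}(u)=\pi_R(u)^g$.

Let $W$ be the subgroup generated by the blocks in $T$, and let $\Delta$ be the set of blocks that centralize $W$. Then $\Delta$ contains $Q$, and by Lemma~\ref{L:block}(c) it contains every block in $T$ that is normalized by $T_1$. For $R\in\Delta$, any $\phi\in\Hom_\F(N_S(R),T)$ with $R^\phi=Q$ normalizes $W$. So $\Aut_\F(W)$ is transitive on $\Delta$.

\begin{lemma}\label{L:Delta}
$\Delta\neq\{Q\}$.
\end{lemma}
\begin{proof}
Suppose otherwise. For a block $R\neq Q$ in $T$, let $W_R<W$ be generated by the blocks in $T$ that commute with $R$. Choose $P=W_R$ of maximal order, and let $\Sigma$ be the set of blocks centralizing $P$. The members of $\Sigma$ lie in $Z(P)$, and $P=W_{R'}$ for each $R'\in\Sigma-\{Q\}$.

Since $P<W$ and both are generated by blocks, some block $B\leq W$ normalizes $P$ but does not lie in $P$. By Lemma~\ref{L:comm}(b), $B\cap P=1$ and $B$ is semiregular on $\Sigma-\{Q\}$. A morphism $P\to T$ taking a given member of $\Sigma$ to $Q$ takes $P$ to another subgroup $W_{R''}$ of maximal order. Hence each member of $\Sigma$ is the only fixed point of some $2$-subgroup of $\Aut_\F(P)$. So $\Aut_\F(P)$ is transitive on $\Sigma$.

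Let $V=\gen\Sigma$. For $b\in B^\#$ we have $[V,b,B]\leq[C_V(b),B]\leq B\cap P=1$. Thus $B$ acts quadratically, and since $|B|\geq4$, the element $\sum_{b\in B}b$ annihilates $V$. Summing over the $B$-orbits on $\Sigma$, we find that $\eps$ is the identity on $Q$, and hence on $V$. By \eqref{E:summand}, $V$ is a summand of $I$, which is the sum of a trivial and a free $B$-module. A quadratic module for $B$ has no free summand. So $B$ centralizes $V$, a contradiction.
\end{proof}

From now on $V=\gen\Delta$ and $V_1=V\cap L$, and $\eps$ and $I$ refer to $P=W$ and $\Sigma=\Delta$. Let $\Delta_0$ be the set of members of $\Delta$ normalized by $T_1$. As $T_1$ centralizes $V/V_1$, counting $T_1$-orbits gives:
\begin{equation}\label{E:eps}
\text{if $\Delta_0=\{Q\}$, then $\eps(u)\in uC_{V_1}(N_L(W))$ for all $u\in Q$.}
\end{equation}

\section{The sporadic groups and the groups over $\FF_2$}\label{S:two}

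In this section $L$ is in (III), so that $|T:QT_1|\leq2$. If $L=Sp_{2n}(2)$, then $T$ centralizes $Q$. In that case $\bar R$ is balanced for $R\in\Delta-\{Q\}$, and so is centralized by every $2$-element of $C_L(a)$ for $a\in\bar R^\#$. This contradicts Lemma~\ref{L:Sp2}. So $L$ is not symplectic, and hence $|Z(T_1)|=2$ unless $L$ is $F_4(2)$ or $Fi_{23}$.

\begin{lemma}\label{L:nocentral}
$\Delta_0=\{Q\}$. If $R\in\Delta-\{Q\}$, then $\bar R$ contains no $2$-central involution of $L$.
\end{lemma}
\begin{proof}
If $\bar R$ contains a $2$-central involution, then some $L$-conjugate of $R$ lies in $\Delta_0$. So it suffices to derive a contradiction from $R\in\Delta_0-\{Q\}$.

If $R\cap L=1$, then $\bar R\leq Z(T_1)$. Hence $L$ is $F_4(2)$ or $Fi_{23}$, and $\bar R=Z(T_1)$. But this subgroup is not tight in either group.

So there is an involution $r\in R\cap Z(T_1)$. Take $\phi\colon N_S(R)\to T$ with $R^\phi=Q$, and let $Y$ be the set of $y\in T_1$ with $y^\phi\in QT_1$. Then $|T_1:Y|\leq2$, and $r\notin\Phi(Y)$ because $Q\cap\Phi(QT_1)=1$. If $|Z(T_1)|=2$, it follows that $Y$ is elementary abelian and $T_1$ is dihedral of order $8$, which is not the case. In $Fi_{23}$ we have $Y=T_1$ and $Z(T_1)\leq T_1'$. In $F_4(2)$, the group $Z(T_1)$ is generated by the centers of two extraspecial subgroups of $T_1$ of order $2^9$, so again $Z(T_1)\leq\Phi(Y)$.
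\end{proof}

All involutions are $2$-central in $M_{11}$, $M_{22}$, $M_{23}$, $J_3$, $McL$, $O'N$, $Ly$, $Th$, and $Fi_{23}$, so these groups are excluded.

Suppose $L=F_4(2)$, and let $a\in A^\#$, where $A=\bar R$ and $R\in\Delta-\{Q\}$. If a root element $t$ centralizes $a$, then it normalizes $A$. For $b\in A$, the element $[b,t]=t^bt\in A$ is a product of two commuting root elements of the same length. Such a product is trivial or $2$-central, so $t$ centralizes $A$. Every involution of $L$ centralizes some subgroup $SL_2(2)$ generated by opposite long root elements. Hence $A$ lies in the centralizer $Sp_6(2)$ of such a subgroup, contrary to Lemma~\ref{L:Sp2}.

We may therefore assume that $Z(T_1)=\gen z$ has order $2$.

\begin{lemma}\label{L:perm}
$V_1$ has a basis $\Omega$ permuted transitively by $T_1$, with $|\Omega|\geq4$. Moreover, $C_{T_1}(V_1)$ is abelian.
\end{lemma}
\begin{proof}
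By \eqref{E:eps}, $\eps(u)\in u\gen z$ for $u\in Q$. Thus $\eps$ fixes some member of $Q^\#$, and so also some $r\in R^\#$ with $R\in\Delta-\{Q\}$. It then fixes the nontrivial normal subgroup $[r,T_1]$ of $T_1$ pointwise, and hence fixes $z$. So $\eps$ is injective on $C_V(T_1)=Q\gen z$, and therefore invertible.

Each $N_{T_1}(R)$ induces a group of order at most $2$ on $R$, so $I$ is a permutation module for $T_1$. Transitive permutation modules for a $2$-group over $\FF_2$ are indecomposable. So by \eqref{E:summand}, $V_1$ is also a permutation module, and it is transitive since $C_{V_1}(T_1)=\gen z$. It contains both $\bar R$ and $z\notin\bar R$, so $|\Omega|\geq4$.

Let $X=C_T(V)$. As $|T:QT_1|\leq2$, we have $X'\leq T_1$. Any morphism $N_S(R)\to T$ taking $R\in\Delta$ to $Q$ normalizes $V$ and $X$. Hence $X'\cap V\leq\bigcap_R\ker\pi_R=1$. So $z\notin X'$, and $X'=1$.
\end{proof}

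\begin{proposition}\label{P:III}
$L$ is not in {\rm(III)}.
\end{proposition}
\begin{proof}
Let $X=O_2(C_L(z))$. Suppose that $L$ is of Lie type and not ${}^2F_4(2)'$, or that $L$ is one of $M_{24}$, $He$, $Suz$, $Co_1$, $Co_2$, $HN$, $J_4$, $Fi_{22}$, $Fi_{24}'$, the Baby Monster, and the Monster. Then $\Phi(X)=\gen z$, $|Z(X)|\leq4$, and $|X:Z(X)|\geq2^6$.

The group $X$ induces an elementary abelian group on $\Omega$, and its orbits have a common size $k$. If $k=2$, the orbit sums lie in $Z(X)$, so $|\Omega|\leq4$. If $k\geq4$, then $[V_1,X,X]\leq\gen z$ forces $k=|\Omega|=4$. In every case $|X:C_X(V_1)|\leq4$. But $X$ has no abelian subgroup of index at most $4$, which contradicts Lemma~\ref{L:perm}.

The remaining groups are $M_{12}$, $J_2$, $HS$, $Co_3$, $Ru$, and ${}^2F_4(2)'$. Each has $2$-rank less than $8$, so $|\Omega|=4$. This excludes $M_{12}$, which has $2$-rank $3$. Every element of $V_1$ now has at most four $T_1$-conjugates. In $J_2$, $HS$, $Co_3$, and $Ru$, the centralizer of an involution that is not $2$-central has index divisible by $8$, so these groups are excluded by Lemma~\ref{L:nocentral}.

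Finally, in ${}^2F_4(2)'$ the group $X$ has order $2^9$, and $X/X'$ acts on $X'\cong E_{32}$ as the full group of transvections with center $\gen z$ \cite{Pa}. So the abelian subgroups of $X$ have order at most $2^5$, whereas $|X:C_X(V_1)|\leq8$.
\end{proof}

\section{The groups over larger fields}\label{S:large}

In this section $L$ is in (IV). Let $H\leq N_L(T_1)$ be a Cartan subgroup, with root subgroups $X_\delta$ and highest root $\gamma$, and write $H_X=C_H(X)$. The center $Z(T_1)$ is a product of two root subgroups if $L$ is $Sp_{2n}(q)$ or $F_4(q)$. Otherwise it has order $q$, and we write it as $Z=\{z(t)\mid t\in\FF_q\}$.

\subsection{Conjugates of $Q$ in $Q\times Z(T_1)$}
Let $\X$ be the set of $\FF_q$-lines in the centers of the root subgroups of $T_1$. By the commutator relations (see also \cite{AS1}), $C_{T_1}(b)=C_{T_1}(B)$ for $B\in\X$ and $b\in B^\#$. The members of $\X$ generate $T_1$ unless $L$ is $U_{2n+1}(q)$ or ${}^2F_4(q)$. In those groups, some member of $\X$ has fixed point group $Z$ on $Z_2(T_1)$. So in all cases, a normal subgroup of $T_1$ centralized by $\gen\X$ lies in $Z(T_1)$.

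\begin{lemma}\label{L:central}
The following hold.
\begin{enumerate}
\item[(a)] Let $B\in\X$ normalize $R\in\Delta$, and let $\phi\colon N_S(R)\to T$ take $R$ to $Q$. Then $B$ centralizes $R$. If $|Z(T_1)|=q^2$, then $B^\phi\leq QT_1$.
\item[(b)] $\Delta_0\neq\{Q\}$, and the members of $\Delta_0$ lie in $Q\times Z(T_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $V^\phi=V$, all involutions of $B^\phi$ have the same fixed points on $V$. The group $Z_1=V_1\cap Z(T_1)$ is nontrivial and $H$-invariant, and $T$ induces a cyclic group on it. So $B^\phi$ centralizes $Z_1$. Only graph automorphisms contribute to $C_T(Z_1)/QT_1$. This group therefore has order at most $2$, and it is trivial if $|Z(T_1)|=q^2$. Hence some involution of $B^\phi$ centralizes $Q$, and then so does $B^\phi$.

(b) The second statement follows from (a). Suppose $\Delta_0=\{Q\}$. As $H$ normalizes $W$ and $C_{T_1}(H)=1$, we have $\eps=1$ by \eqref{E:eps}. Let $B\in\X$. If $b\in B^\#$ normalizes $R\in\Delta$, then $b$, and hence $B$, centralizes a member of $R^\#$. So $B$ centralizes $R$ by (a). Thus $I$ is the sum of a trivial and a free $B$-module. Since $B$ is quadratic on $V$, it centralizes $V$ by \eqref{E:summand}. So $V_1\leq Z(T_1)$ and $\Delta=\Delta_0$, contrary to Lemma~\ref{L:Delta}.
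\end{proof}

It follows that $|Q|=4$ if $L$ is $L_3(4)$ or $G_2(4)$. \emph{For the rest of the section we assume that $L$ is neither of these}, and we seek a contradiction. Say that $L$ is \emph{linear-like} if it is not symplectic, unitary, $F_4(q)$, or ${}^2F_4(q)$. In that case there is a long simple root $\alpha$ such that $\beta=\gamma-\alpha$ is a long root.

\begin{lemma}\label{L:torus}
The following hold.
\begin{enumerate}
\item[(a)] If $L$ is linear-like and not $G_2(q)$, then $H_1=C_H(X_\alpha X_\beta)$ has no nontrivial fixed point on any root subgroup outside $\gen{X_{\pm\alpha},X_{\pm\beta}}$.
\item[(b)] If $L$ is unitary and $X\leq T_1$ is the second highest long root subgroup, then $C_{T_1}(H_{ZX})=Z\times X$.
\item[(c)] If $L$ is linear-like or unitary, then $H_Z$ has no nontrivial fixed point on $X_\delta$ for $\delta\neq\pm\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
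(a) In ${}^3D_4(q)$, use the subgroup of $H_1$ of order $q^2+q+1$. In the other groups, $\alpha$, $\beta$ and the given root $\delta$ span a system of type $A_2A_1$, $A_3$, or $B_3$. Some integral combination of its coroots is orthogonal to $\alpha$ and $\beta$ and has product $2$ or $4$ with $\delta$.

(b) Use $\operatorname{diag}(t,t^{-1},1,\dots,1,t^{-1},t)$ with $t$ of order $q+1$, together with the Cartan subgroup of the middle $SU_{n-4}(q)$.

(c) In $L_3(q)$ and $G_2(q)$, the group $H_Z$ induces the cubes in $\FF_q^\times$ on $X_\alpha$ and $X_\beta$, and $q>4$. On the short root subgroups of $G_2(q)$ it induces all of $\FF_q^\times$. In the other groups, use (a) or (b) together with the rank $1$ tori of the roots orthogonal to $\gamma$.
\end{proof}

\begin{lemma}\label{L:trans}
$\Aut_\F(QT_1)$ is transitive on $\Delta_0$, and $R\cap L=1$ for all $R\in\Delta_0$.
\end{lemma}
\begin{proof}
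Let $R\in\Delta_0$, and let $\phi\colon QT_1\to T$ take $R$ to $Q$. We claim that $T_1^\phi\leq QT_1$. If $|Z(T_1)|=q^2$, this is Lemma~\ref{L:central}(a), and if $L={}^2F_4(q)$, then $T=QT_1$. Otherwise $T_1=[T_1,H_Z]$, and $H_Z$ centralizes $R$. The automorphisms of $(QT_1)^\phi$ obtained by transporting $H_Z$ therefore centralize $Q$, and so are induced by $M$. As $\Out(L)$ has a normal $2$-complement, the claim follows.

By Lemma~\ref{L:comm}(d), $Q^\phi\leq QT_1$. So $\phi\in\Aut_\F(QT_1)$. Finally, $\phi$ normalizes $Z(T_1)=Z(QT_1)\cap T_1'$, so $R\cap L=1$.
\end{proof}

Fix $u_0\in Q^\#$. If $|Z(T_1)|=q$, then by conjugating under $H$ we see that $\Delta_0$ consists of the blocks
\[
\{u\,z(\lambda(u)t)\mid u\in Q\},\qquad t\in\FF_q,
\]
for a fixed additive injection $\lambda\colon Q\to\FF_q$ with $\lambda(u_0)=1$. Note that $\lambda$ takes a value outside $\FF_2$.

\subsection{Translations}
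Replacing $Q$ by its image under a member of $\mathfrak A(QT_1)$, we may assume that $QT_1$ is fully normalized. Let $\mathcal L$ be the subcentric linking locality of $\F$ \cite[Theorem~A]{He}. If $Q\leq P\leq T$ and $P\cap T_1\neq1$, then $N_M(P)$ has characteristic $2$ by the Borel--Tits theorem. So $P$ is subcentric, and $N(P):=N_{\mathcal L}(P)$ is a finite group.

The elements of $\mathcal L$ that normalize $Q$ give a linking locality over $N_\F(Q)$ with these subgroups $P$ as objects \cite[\S9]{He}. By the uniqueness in \cite[Theorem~A]{He}, we may identify it with the one coming from $M$. Thus the stabilizer of $Q$ in $N(P)$ is $N_M(P)$, for all such $P$ simultaneously. Conjugation maps in $\mathcal L$ between subgroups of $S$ are morphisms in $\F$.

For an elementary abelian $F\leq T_1$, a \emph{translation} of $QF$ is an $\F$-automorphism that centralizes $F$ and $QF/F$. By Lemma~\ref{L:TI}(b), a translation that fixes a member of $Q^\#$ is trivial. So the translations form a group that embeds in $F$ via $g\mapsto[u,g]$, for each $u\in Q^\#$.

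When $|Z(T_1)|=q^2$, we use the following notation. Set $H_1=C_H(Z(T_1))$. Then $C_L(H_1)=H_1\times L_0$ with $L_0\cong Sp_4(q)$. The group $L_0$ has positive roots $a$, $b$, $m=a+b$, $l=2a+b$, with
\[
[x_a(s),x_b(t)]=x_m(st)x_l(s^2t).
\]
The Sylow subgroup $U_0=T_1\cap L_0$ has center $Z(T_1)=X_mX_l$. It has exactly two maximal elementary abelian subgroups, $F_1=X_bX_mX_l$ and $F_2=X_aX_mX_l$.

\begin{lemma}\label{L:That}
Let $\hat T=O_2(N(QT_1))\leq S$. Then $\hat T/QT_1$ acts faithfully on $QZ(T_1)$ as the full group of translations induced by $N(QT_1)$, and it is regular on $\Delta_0$.
\end{lemma}
\begin{proof}
Set $N=N(QT_1)$. We first find a subgroup $H^\circ\leq H$ without fixed points on $Z(T_1)^\#$ such that $N$ normalizes $\Aut_{H^\circ}(Z(T_1))$.

If $|Z(T_1)|=q$, then $N$ permutes $\Delta_0$ and normalizes $Z$. It therefore permutes the scalar maps $\lambda(u)/\lambda(v)$, $u,v\in Q^\#$. Let $H^\circ$ be the preimage in $H$ of the group they generate.

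If $|Z(T_1)|=q^2$, take $H^\circ=H$. Here $C_N(QZ(T_1))=QT_1H_1$, so by a Frattini argument $N=QT_1N_N(H_1)$, and $N_N(H_1)$ normalizes $QU_0$. The subgroups $[x,U_0]$ with $x\in F_2-Z(T_1)$ are the graphs of the maps $y\mapsto sy$ from $X_m$ to $X_l$, for $s\in\FF_q^\times$. Those with $x\in F_1-Z(T_1)$ are the graphs of the maps $y\mapsto sy^2$. So $N$ permutes these two families. It therefore permutes $\{X_m,X_l\}$ and normalizes the scalars on them, as required.

Let $\mathcal T$ be the group of translations of $QZ(T_1)$ induced by $N$. Then $N$ normalizes $\mathcal T\Aut_{H^\circ}(QZ(T_1))$. The complements to $\mathcal T$ in this group are conjugate, and $Q$ is the fixed point group of one of them. So $\mathcal T$ is transitive on $\Delta_0$ by Lemma~\ref{L:trans}. Also $\mathcal T=[\mathcal T,H]$.

The group $C=C_N(QZ(T_1))/QT_1$ consists of diagonal and graph automorphisms of $L$. The diagonal ones form a characteristic abelian subgroup $C_0$ of odd order. (It is $O(C)$, except in the presence of triality, when it is the unique abelian subgroup of index $3$ in $O(C)$.) Since $H$ centralizes $C_0$ and $C/C_0$, the normal subgroup of $N$ that centralizes both covers $\mathcal T$. Its $2$-elements centralize $C$. Hence $O_2(N)$ covers $\mathcal T$. Finally, the stabilizer of $Q$ in $\hat T$ is $O_2(N_M(T_1))=QT_1$.
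\end{proof}

\begin{lemma}\label{L:star}
Let $X$ be $Z$, $X_l$, or $X_m$. Let $P\geq QX$ be an $H$-invariant $2$-subgroup of $N(QX)$ such that $P/QX$ acts faithfully on $QX$ as a group of $q$ translations. Then $X^*:=[P,H]$ is abelian of order $q^2$, and $P=QX^*$.
\end{lemma}
\begin{proof}
If $y\in P-QX$, then $y^2\in C_{QX}(y)=X$. So $P/X$ is elementary abelian, and $X^*/X\cong X$ as an $H$-module. Commutation in $X^*$ gives an alternating biadditive map $c\colon\FF_q\times\FF_q\to\FF_q$ with $c(ts,tr)=tc(s,r)$. The congruence $2^i+2^j\equiv1\pmod{q-1}$ forces $2^i\equiv2^j$, so $c=0$.
\end{proof}

Except when $L={}^2F_4(q)$, we have $C_{T_1}(H_X)=X$, and we apply this lemma to $P=C_{\hat T}(H_X)$ whenever $X\leq[u_0,\hat T]$. The next lemma allows us to lift larger groups of translations.

\begin{lemma}\label{L:lift}
Let $K$ be $SL_2(q)$ or $Sz(q)$, and let $H_0$ be abelian of odd order. Let $K\times H_0$ act on a $2$-group $P$ with invariant normal subgroups $P_2\leq P_1$. Assume that $P/P_1$ is a natural $K$-module on which $H_0$ acts by scalars. Assume also that the $K$-chief factors of $P_1/P_2$ are trivial or natural, and that $P_1/P_2$ and $P/P_1$ have no $H_0$-composition factor in common. Then there is an invariant subgroup $Y$ with $YP_1=P$ and $Y\cap P_1=P_2$.
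\end{lemma}
\begin{proof}
We may assume $P_2=1$. Let $Y$ be minimal among invariant subgroups with $YP_1=P$, and set $U=P/P_1$. By coprime action of $H_0$, we have $Y\cap P_1=\Phi(Y)$. If $\Phi(Y)\neq1$, then some chief factor in $\Phi(Y)$ is a composition factor of $U$ or of $U\otimes_{\FF_2}U$. The latter is the sum of the products over $\FF_q$ of $U$ with its Galois twists. By Steinberg's tensor product theorem, only the untwisted product has trivial or natural $K$-composition factors. On that product, $H_0$ acts by the square of its character on $U$, which is a Galois conjugate of that character. This contradicts the hypothesis.
\end{proof}

\subsection{The linear-like groups}

\begin{proposition}\label{P:lin}
$L$ is not linear-like.
\end{proposition}
\begin{proof}
Suppose it is, and write $[x_\alpha(s),x_\beta(t)]=z(st)$. Set $F=X_\beta Z$, $E=QF$, and $K=\gen{X_{\pm\alpha}}\cong SL_2(q)$. Then $F$ is a natural $K$-module. With $O=O_2(N_L(F))$, the group $KO$ is normal in $N_M(F)$, and the $K$-chief factors in $O$ are trivial or natural. The group $H_0=C_H(K)$ acts on $F$ by nontrivial scalars, and it has no composition factor on $O/F$ in common with $F$. This follows from Lemma~\ref{L:torus}, except in $G_2(q)$. There the characters are $t^3$ on $F$ and $t$, $t^2$ on $O/F$, and $q\geq8$.

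The group $Z^*$ normalizes $E$. Indeed, if $L=G_2(q)$, then $E=Z_2(QT_1)$. Otherwise $E$ is one of the two maximal elementary abelian subgroups of $C_{QT_1}(H_1)=QX_\alpha X_\beta Z$, and $Z^*=[Z^*,H]$. So $Z^*$ normalizes $[E,H_Z]=X_\beta$, and it centralizes this group since $H$ is irreducible on it. Thus $Z^*$ induces translations of $E$. Its $K$-conjugates induce the maps $u\mapsto u\cdot\lambda(u)f$ for all $f\in F$.

Let $N_0\leq N(E)$ be the preimage of this group $\hat F\cong F$ of translations, and let $C=C_M(E)$. Now $K$ centralizes $C/O_2(C)$ and $\hat F=[\hat F,K]$. So $P=O_2(N_0)$ covers $\hat F$, and $K$ centralizes $N_0/P$. In particular, $Z^*=[Z^*,H\cap K]\leq P$. Also $P\cap C=QO$.

By Lemma~\ref{L:lift}, there is a $KH$-invariant subgroup $Y\leq P$ that covers $\hat F$ and has $Y\cap C=F$. An element of order $3$ in $K$ acts without fixed points on $Y$. By Higman's theorem \cite[Theorem~8.2]{Hi}, $Y$ is therefore elementary abelian and a direct sum of natural modules. Write $Y=F\times F^*$, where $F^*\cong\hat F$ is $KH$-invariant. Since $C_P(H_Z)=QZ^*$, we have $Z^*=C_Y(H_Z)=C_Y(X_\alpha)$.

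Let $y\in F^*$ induce the translation by $x_\beta(1)$. Then $s(t):=[x_\alpha(t),y]$ lies in $Z^*$ and induces the translation by $z(t)$. The map $z(t)\mapsto s(t)$ is an $H$-homomorphism. Conjugating the block $\{u\,x_\alpha(\lambda(u))\}$ by $y$, we obtain a block $B\leq\hat T$ with elements
\[
b(u)=u\,x_\beta(\lambda)\,x_\alpha(\lambda)\,s(\lambda),\qquad\text{where }\lambda=\lambda(u).
\]

As $Z^*$ centralizes $X_\alpha$, it also induces translations of $QX_\alpha Z$. So the argument can be repeated with $\alpha$ and $\beta$ interchanged. It gives a map $s'$ with the same properties as $s$, and a block $B'$ with elements $b'(u)=u\,x_\alpha(\lambda)x_\beta(\lambda)s'(\lambda)$. The map $z(t)\mapsto s(t)s'(t)$ is an $H$-endomorphism of $Z$, so $s(t)s'(t)=z(ct)$ for some $c\in\FF_q$. Therefore
\[
b'(u)=b(u)\,z(\lambda^2+c\lambda).
\]
On the other hand, conjugating $B$ by $s(1+c)$ gives a block with elements $b(u)z((1+c)\lambda)$. This block contains $b'(u_0)$, so it equals $B'$. Hence $\lambda(u)^2=\lambda(u)$ for all $u\in Q$, a contradiction.
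\end{proof}

\subsection{The unitary and symplectic groups, and $F_4(q)$}
If $L$ is unitary, let $L_0\cong Sp_4(q)$ be a natural subgroup of the $SU_4(q)$ containing $Z\times X$, where $X$ is as in Lemma~\ref{L:torus}(b). Choose it to have a Sylow subgroup $U_0\leq T_1$, and use the notation above for $L_0$. For an involution $y=1+e$ in the natural representation, write $y_t=1+te$.

In all cases, fix $u_1\in Q-\gen{u_0}$. For $y,y'\in T_1$, write $\theta(y)=y'$ when $u_0y$ and $u_1y'$ lie in a common block. This is an injective partial map.

\begin{lemma}\label{L:jordan}
Let $\lambda\colon Q\to\FF_q$ be an additive injection with $\lambda(u_0)=1$, and suppose that $Q(y):=\{u\,y_{\lambda(u)}\}$ is a block for all $y\in F_2$. Let $f\in X_m^\#$, and let $\phi\in\Hom_\F(QF_2,T)$ satisfy $(uf_{\lambda(u)})^\phi=u$ for all $u\in Q$ and $F_2^\phi\leq T_1$. Then $\theta$ has a cycle of even length in $F_2^\phi$.
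\end{lemma}
\begin{proof}
Set $\kappa=\lambda(u_1)\notin\FF_2$, and write $f=1+e_0$. Applying $\phi$ to $Q(fy)$, where $y=1+e\in F_2$, we get
\[
\theta(y^\phi)=(f_\kappa(fy)_\kappa)^\phi=(1+\kappa e+(\kappa+\kappa^2)e_0e)^\phi.
\]
As $e_0^2=0$, it follows that $\theta^k(y^\phi)=(1+\kappa^ke+k\kappa^k(1+\kappa)e_0e)^\phi$. For $y=x_a(1)$, the matrices $e$ and $e_0e$ are linearly independent. So the cycle through $y^\phi$ has even length.
\end{proof}

\begin{proposition}\label{P:unitary}
$L$ is not unitary.
\end{proposition}
\begin{proof}
Suppose it is. By Lemma~\ref{L:torus}, $Z^*$ normalizes $QZX$ and $X=[QZX,H_Z]$, and so centralizes $X$. A Weyl group element interchanges $Z$ and $X$. Hence $N(QZX)$ induces the translations $u\mapsto uf_{\lambda(u)}$ for all $f\in ZX$.

Involutions $1+e$ of $L$ are conjugate when the matrices $e$ have the same rank. So $Q(y)$ is a block for all $y\in F_2$, and for $f\in X_m^\#$ some $g\in N(QX_m)$ induces the translation by $f$. The element $g$ normalizes the last term of the derived series of $C_M(QX_m)$. That term lies in $L$ and contains the perfect group $C_{L_0}(X_m)\geq F_2$. Following $g$ by a suitable element of $L$, we obtain $\phi$ as in Lemma~\ref{L:jordan}.

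Let $y$ be an involution in the resulting cycle of even length. The block containing $u_0y$ meets $L$ trivially and is normalized by $C_L(y)$, so it is centralized by $C_L(y)$. By symmetry, $C_L(y)=C_L(\theta(y))$. Hence $\theta(y)=y_t$ for some $t\in\FF_q^\times$ (see \cite[\S6]{AS1}). Each $y_s$ is conjugate to $y$, and $\theta$ commutes with conjugation, so $\theta(y_s)=y_{st}$. Thus the cycle has odd length, a contradiction.
\end{proof}

\begin{proposition}\label{P:Sp}
$L$ is not $Sp_{2n}(q)$ or $F_4(q)$.
\end{proposition}
\begin{proof}
Suppose it is. We work in the centralizer of $H_1$. The situation is symmetric under the graph automorphism of $L_0$, which interchanges $F_1$ and $F_2$ and sends $x_l(t)\mapsto x_m(t)$ and $x_m(t)\mapsto x_l(t^2)$.

Set $E_i=QF_i$ and $K=\gen{X_{\pm a}}$. Identify $F_1$ with the $\FF_qK$-module of symmetric $2\times2$ matrices, so that $X_m=\FF_qJ$ consists of the alternating ones. The subgroup $[u_0,\hat T]$ of $Z(T_1)$ is nontrivial and $H$-invariant, so by symmetry we may assume that it contains $X_l$. Define $\lambda$ by the block $\{u\,x_l(\lambda(u))\}$ with $\lambda(u_0)=1$. The group $X_l^*=[X_l^*,H]$ normalizes $QU_0$, hence $E_1$, and hence $[E_1,H_{X_l}]=X_bX_m$. It follows that $X_l^*$ centralizes $F_1/X_m$.

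\emph{Step 1: $[u_0,\hat T]=Z(T_1)$.} Suppose not. Each element of $F_1$ is $K$-conjugate into $Z(T_1)$, so the blocks in $E_1$ are the groups $Q(v)=\{u\cdot\lambda(u)v^{\mathsf T}v\}$ for row vectors $v\in\FF_q^2$. Let $g\in X_l^*$ take $Q$ to $Q(w)\neq Q$. Computing modulo $X_m$, we see that $Q(v)^g=Q(v+w)$. Therefore
\[
(\lambda(u)v^{\mathsf T}v)^g=\lambda(u)v^{\mathsf T}v+\lambda(u)\det(v,w)J.
\]
Compare this with the same formula for $u_0$ and the vector $\sqrt{\lambda(u)}\,v$. We get $\lambda(u)=\sqrt{\lambda(u)}$ for all $u$, a contradiction.

So $\Delta_0$ consists of the blocks $\{u\,x_l(\lambda(u)s)x_m(\mu(u)t)\}$ for $s,t\in\FF_q$, where $\mu$ is a second additive injection with $\mu(u_0)=1$.

\emph{Step 2: $\lambda\neq\mu$, $\lambda\neq\mu^2$, and $q\geq8$.} Suppose $\lambda=\mu$. Every involution of $L_0$ is conjugate into $Z(T_1)$, so $\{u\,y_{\lambda(u)}\}$ is a block for all $y\in F_2$. In particular, $\theta$ has only cycles of odd length on $F_2$. But $X_m^*$ normalizes $E_2$ and $F_2=X_m[E_2,H_{X_m}]$, so this contradicts Lemma~\ref{L:jordan}. By symmetry, $\lambda\neq\mu^2$. If $q=4$, one of the two equalities must hold.

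If $X_l^*$ centralized $F_1$, then its $K$-conjugates would induce $u\mapsto u\cdot\lambda(u)f$ for all $f\in F_1$, giving $\lambda=\mu$. Thus
\begin{equation}\label{E:twist}
[F_1,X_l^*]=X_m,\quad\text{and by symmetry}\quad[X_a,X_m^*]=X_l.
\end{equation}

\emph{Step 3: the contradiction.} Suppose two $H$-invariant subgroups of a $2$-group have $H$-composition factors with characters $\delta$ and $\delta'$, respectively. If they do not commute, then their commutator has a composition factor with character $2^i\delta+2^j\delta'$. The characters $a$ and $b$ are independent modulo $q-1$, and $q\geq8$. So no character $2^im+2^jb$ or $2^im+2^jl$ is a Galois conjugate of $0$, $a$, $b$, $m$, or $l$. Applied in $C_{\hat T}(H_1)$, this shows that $X_m^*$ centralizes $F_1$ and $X_l^*$.

Let $G\leq N(E_1)$ be generated by $E_1$ and the $K$-conjugates of $X_l^*$ and $X_m^*$. It centralizes $H_1$ and stabilizes the series $1<X_m<F_1<E_1$. As $C_M(E_1H_1)=E_1\times H_1$, it is a $2$-group. The stabilizer of $Q$ in $G$ acts on $L_0$ and centralizes $F_1/X_m$, so it is $E_1$. Hence $G=E_1X_l^*X_b^*X_m^*$, where $X_b^*$ is a conjugate of $X_l^*$ under $N_K(H)$. The $H$-composition factors of $G$ have characters $0$, $b$, $m$, and $l$. So $X_m^*$ also centralizes $X_b^*$.

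Thus $Y=C_G(X_m^*)$ is a normal complement to $Q$ in $G$. As $Y=[G,C_H(K)]$, it is $K$-invariant. So $Z(Y)$ contains $[X_a,X_m^*]=X_l$, and hence contains $\gen{X_l^K}=F_1$. Since $X_l^*\leq Y$, this contradicts \eqref{E:twist}.
\end{proof}

\subsection{The Ree groups}
Let $L={}^2F_4(q)$, where $q=2^{2n+1}\geq8$, and set $\sigma=2^{n+1}$. We use the following facts; see \cite[(16.9)]{TW} and \cite[Appendix~D]{PPSS}.

Write $T_1=U_1\cdots U_8$ as a product of root subgroups, with $V_i=Z(U_i)=\{y_i(t)\}$ for even $i$ and $Z=V_4$. Then $N_L(Z)=O(K\times H_0)$, where $O=U_1\cdots U_7$, $U_8\leq K\cong Sz(q)$, and $H_0\leq H$ is cyclic of order $q-1$. The group $OK$ is perfect. The subgroup $F=Z_2(O)=V_2U_3V_4U_5V_6$ is elementary abelian, $F/Z$ is a natural $K$-module, and $C_O(F)=FU_4$. The quotient $O/F$ is abelian, and its composition factors are $FU_4/F$, which is trivial, and a natural module. Some $w\in N_L(H)$ interchanges $V_4$ with $V_6$ and $V_2$ with $V_8$, so that $F^w=V_4U_5V_6U_7V_8$. With parameters compatible with $N_L(H)$,
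\begin{equation}\label{E:ree}
[y_2(s),y_8(t)]\in y_4(s^\sigma t)\,U_5V_6.
\end{equation}

Up to Galois conjugacy, $H_0$ acts by $t$ on $Z$ and $F/Z$, and by $t^{\sigma-1}$ on both factors of $O/F$. Similarly, $H_Z=H\cap K$ acts by $t$ on $V_6$, $U_7$, and $V_8$, and by $t^{\sigma-1}$ on $U_5$. Also $C_F(H_Z)=Z$. Note that $\sigma-1$ is not congruent to a power of $2$ modulo $q-1$.

\begin{proposition}\label{P:ree}
$L$ is not ${}^2F_4(q)$.
\end{proposition}
\begin{proof}
Suppose it is, and set $E=QF$. We have $C_M(QZ)=Q\times OK$, and $\Out(K)$ has odd order. So $P=O_2(\gen{\hat T,K})\leq N(QZ)$ normalizes $O$, and $P/QO\cong Z$ is centralized by $K$ and induces the translations of $QZ$.

\emph{Step 1: the subgroup $Z^*$.} The group $P$ centralizes $F/Z$. It also centralizes $O/F$, since its action there commutes with $K$ and the two composition factors are not isomorphic. So $P/C_P(O/Z)$ embeds in $\Hom(O/F,F/Z)$. By Steinberg's theorem, all $K$-trivial composition factors of this module come from a single Galois twist. They are therefore $H_0$-isomorphic to the one induced by $U_4/Z$, and not to $Z$. Hence $P_0=C_P(O/Z)$ covers $P/QO$, and $P_0\cap QO=E$.

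Lemma~\ref{L:star}, applied to $C_{P_0}(H_Z)$, gives an abelian group $Z^*$ with $P_0=EZ^*$. The subgroup $FZ^*=[P_0,H_0]$ is $KH$-invariant and normal in $P$. As $[O,Z^*]\leq Z$ and $Z^*$ commutes with $H_Z$, it centralizes $F$ and $U_7$.

For $y\in V_8^\#$ we have $[y,Z^*]\leq C_F(y)\leq V_4U_5V_6$. So each element of $Z^*$ defines by commutation an $H_Z$-homomorphism $V_8\to V_4U_5V_6$. Therefore
\begin{equation}\label{E:V8}
[F^w,Z^*]=[V_8,Z^*]\leq V_6.
\end{equation}
Conjugating by $w^{-1}$, we obtain a subgroup $X^*\leq N(E)$ that stabilizes the series $1<Z<F<E$ and induces the translations of $QV_6$.

\emph{Step 2: lifting.} Let $G\leq N(E)$ be generated by $P$ and the $K$-conjugates of $X^*$. It stabilizes the same series, and $C_M(E)$ is a $2$-group, so $G$ is a $2$-group. The stabilizer of $Q$ in $G$ is $QO$. So $P$ is the kernel of the action of $G$ on $E/Z$, and $G/P\cong F/Z$.

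The group $C_P(F)$ is normal in $G$, and $K$ centralizes $C_P(F)/F$. Hence so does $[G,K]$, and $FZ^*$ is normal in $G=[G,K]P$. By Lemma~\ref{L:lift}, there is a $KH$-invariant subgroup $Y$ with $YP=G$ and $Y\cap P=FZ^*$.

The action of $Y$ on $FZ^*/Z$ gives a $KH_0$-homomorphism
\[
Y/FZ^*\longrightarrow\Hom(FZ^*/F,F/Z).
\]
If $H_0$ acts on $Y/FZ^*\cong F/Z$ by $\chi$, then the target is a sum of copies of the same $K$-module on which $H_0$ acts by $\chi^{1-2^j}\neq\chi$. So the homomorphism is trivial, and $Y$ normalizes $Z^*$. Now $H_Z$ centralizes $Z^*$ and $Y=[Y,H_Z]Z^*$. Thus $Z^*\leq Z(Y)$.

\emph{Step 3: the contradiction.} If $[V_8,Z^*]\neq1$, then by \eqref{E:V8} the $K$-invariant group $Z(Y)$ meets $F-Z$. So it contains $F$, and $Y$ induces translations of $E$. If $[V_8,Z^*]=1$, then $Z^*$ and the $K$-conjugates of $X^*$ induce translations of $E$. In either case, the group of translations of $E$ is regular on $u_0F$, and hence on $u_1F$.

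So $[u_0,g]\mapsto[u_1,g]$, for translations $g$, is an automorphism of $F$ that commutes with $N_L(Z)$. It preserves the decomposition $F=Z\times[F,H_Z]$, and it acts on $V_2$ and $V_4$ as multiplication by $\kappa=\lambda(u_1)$. By \eqref{E:ree}, $\kappa^\sigma=\kappa$. Hence $\kappa^2=\kappa^{\sigma^2}=\kappa$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{T:TI} and~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:TI}]
By Lemma~\ref{L:comm}(c) and \eqref{E:tight}, there is a block $R\neq Q$ in $T$, and $\bar R\cong Q$ is tight.

If $L$ is in (I), then by Lemma~\ref{L:odd}, $|Q|=4$ and $\C$ is the fusion system of $A_6$. If $L$ is in (II), then $|T:C_T(Q)|\leq2$, so the Sylow $2$-subgroups of $\Aut_\F(R)$ have order at most $2$. Hence $|Q|=4$ by Lemma~\ref{L:alt}. Proposition~\ref{P:III} excludes (III). If $L$ is in (IV), then it is $L_3(4)$ or $G_2(4)$ by Propositions~\ref{P:lin}, \ref{P:unitary}, \ref{P:Sp}, and~\ref{P:ree}, and $|Q|=4$ by Lemma~\ref{L:central}(b).
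\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:split}, $\C$ is split. Since $m(Q)\geq2$ and $\C$ is not a component of $\F$, the group $Q$ is elementary abelian by \cite[Theorem~8]{FSCT}. By \cite[Chapter~9]{FSCT}, the centralizer of $\C$ is tightly embedded, $\C$ is normal in $N_\F(Q)$, and $Q=C_{N_S(Q)}(\C)$. As $\C$ is not normal in $\F$, neither is $Q$. So Theorem~\ref{T:TI} applies.
\end{proof}

\begin{thebibliography}{PPSS}

\bibitem[A1]{Comp} M.~Aschbacher, \emph{On finite groups of component type}, Illinois J. Math. \textbf{19} (1975), 87--115.

\bibitem[A2]{FSCT} M.~Aschbacher, \emph{On fusion systems of component type}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1236.

\bibitem[A3]{Alt} M.~Aschbacher, \emph{Fusion systems with alternating $J$-components}, 2022.

\bibitem[A4]{Even} M.~Aschbacher, \emph{Fusion systems with $J$-components over $\FF_{2^e}$ with $e>1$}, 2022.

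\bibitem[AKO]{AKO} M.~Aschbacher, R.~Kessar, and B.~Oliver, \emph{Fusion systems in algebra and topology}, Cambridge University Press, 2011.

\bibitem[AO]{AO} M.~Aschbacher and B.~Oliver, \emph{Fusion systems}, Bull. Amer. Math. Soc. \textbf{53} (2016), 555--615.

\bibitem[AS1]{AS1} M.~Aschbacher and G.~M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem[AS2]{AS2} M.~Aschbacher and G.~M. Seitz, \emph{On groups with a standard component of known type}, Osaka J. Math. \textbf{13} (1976), 439--482; \emph{II}, ibid. \textbf{18} (1981), 703--723.

\bibitem[Gl]{Gl} G.~Glauberman, \emph{Central elements in core-free groups}, J. Algebra \textbf{4} (1966), 403--420.

\bibitem[Go]{Go} D.~M. Goldschmidt, \emph{$2$-fusion in finite groups}, Ann. of Math. \textbf{99} (1974), 70--117.

\bibitem[GLS]{GLS3} D.~Gorenstein, R.~Lyons, and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

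\bibitem[He]{He} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1506.01458.

\bibitem[HL]{HL} E.~Henke and J.~Lynd, \emph{Fusion systems with Benson--Solomon components}, Duke Math. J. \textbf{171} (2022); arXiv:1806.01938.

\bibitem[Hi]{Hi} G.~Higman, \emph{Odd characterizations of finite simple groups}, lecture notes, University of Michigan, 1968.

\bibitem[LR]{LR} J.~Lynd and J.~Rainbolt, \emph{Fusion systems with some sporadic $J$-components}, arXiv:1605.04615.

\bibitem[Ol]{Ol} B.~Oliver, \emph{Reductions to simple fusion systems}, Bull. Lond. Math. Soc. \textbf{48} (2016), with the author's subsequent correction; arXiv:1601.07978.

\bibitem[ON]{ONan} M.~E. O'Nan, \emph{Normal structure of the one-point stabilizer of a doubly-transitive permutation group. I}, Trans. Amer. Math. Soc. \textbf{214} (1975), 1--42.

\bibitem[PPSS]{PPSS} C.~Parker, G.~Pientka, A.~Seidel, and G.~Stroth, \emph{Finite groups which are almost groups of Lie type in characteristic $p$}, Mem. Amer. Math. Soc. \textbf{292} (2023).

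\bibitem[Pa]{Pa} D.~Parrott, \emph{A characterization of the Tits' simple group}, Canad. J. Math. \textbf{24} (1972), 672--685.

\bibitem[TW]{TW} J.~Tits and R.~M. Weiss, \emph{Moufang polygons}, Springer, 2002.

\end{thebibliography}

\end{document}
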